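\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\bary}{bar}

\title[Short proofs for uniformly recurrent subalgebras]{Short proofs of the compactness and simplicity theorems for uniformly recurrent subalgebras}
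\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main theorems of Amrutam, Fima and Jiang on uniformly recurrent subalgebras. One explicit formula embeds any Polish space as a closed subset of the Effros--Mar\'echal space of a finite von Neumann algebra with a diffuse summand. The characterization of simplicity of $C(X)\rtimes_r\Gamma$ by amenable subalgebras is derived from elementary convexity and the Cauchy--Schwarz inequality, without using injective envelopes, Kawabe's theorems, or the hyperfiniteness of amenable algebras. We also shorten the proofs of the universality theorem and of the state-space theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable group $\Gamma$ acts by conjugation on the compact space $\Sub(\Gamma)$ of its subgroups. The minimal subsets of this action are the uniformly recurrent subgroups (URS) of Glasner and Weiss \cite{GW}. Building on the boundary methods of \cite{KK,BKKO}, Kennedy \cite{Ken} proved that $C^*_r(\Gamma)$ is simple exactly when every amenable URS is trivial, and Kawabe \cite{Kaw} extended this to crossed products of minimal actions. Kawabe's criterion is in turn an ingredient of the recent characterization of simplicity by stabilizers due to Bray and Kennedy \cite{BK}.

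For a finite von Neumann algebra $M$, the corresponding space is the set $\Sub(M)$ of von Neumann subalgebras with the Effros--Mar\'echal topology \cite{HW}. Its dynamics were studied by Amrutam, Hartman and Oppelmayer \cite{AHO} and by Amrutam and Jiang \cite{AJ}. Amrutam, Fima and Jiang \cite{AFJ} then introduced \emph{uniformly recurrent subalgebras} (URAs), the minimal non-empty closed invariant subsets of $\Sub(M)$ under a trace-preserving action. Their introduction states four theorems. We reprove all four at full strength; the chief simplifications are in the compactness theorem and the simplicity theorem, Theorems~\ref{thm:A} and~\ref{thm:C} below. The statements are theirs, and none of their results is used in the proofs.

\begin{theoremA}[{\cite[Theorem 3.6]{AFJ}}]\label{thm:A}
For a finite von Neumann algebra $M$ with separable predual, these conditions are equivalent.
\begin{enumerate}
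\item Some non-zero direct summand of $M$ is diffuse.
\item Every Polish space is homeomorphic to a closed subset of $\Sub(M)$.
\item The space $\Sub(M)$ is non-compact.
\end{enumerate}
\end{theoremA}

Non-compactness for diffuse $M$ was first shown in \cite[Theorem 2.5]{AJ}. The embedding in \cite{AFJ} is assembled from five closed embeddings: a Polish space into $\R^\N$, the line into a space of projections, $\R^\N$ into a space of marked projections, marked projections into subalgebras, and subalgebras of a summand into $\Sub(M)$. We write down the embedding directly. Attach independent signs to the terms of a dense sequence, choose a radius $r$ at random, and give a point $x$ the sign of the first term within distance $r$ of $x$. This random variable generates the subalgebra attached to $x$, and a single inequality shows that the resulting map is a closed embedding.

The same inequality gives the universality theorem. A non-empty Polish space $X$ is \emph{minimal} if all orbits of $\Homeo(X)$ are dense. A URA in $\Sub(\LL(\Gamma))$ is \emph{exotic} if it is not the image of a URS under $H\mapsto\LL(H)$.

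\begin{theoremA}[{\cite[Theorem 4.11]{AFJ}}]\label{thm:B}
If $\Lambda$ is a countably infinite abelian group, then each minimal Polish space is homeomorphic to an exotic URA in $\Sub(\LL(\Lambda\wr\F_\infty))$.
\end{theoremA}

For the simplicity theorem, let $\Gamma$ act on $\Sub(M\rtimes\Gamma)$ by conjugation. A subalgebra $N\supseteq M$ is \emph{$M$-confined} if $M$ is not in its orbit closure. We write $\Gamma_x$ for the stabilizer of a point $x$.

\begin{theoremA}[{\cite[Theorem 5.10 and Corollary 5.11]{AFJ}}]\label{thm:C}
Suppose that a countable group $\Gamma$ acts minimally on a non-empty compact Hausdorff space $X$, and by trace-preserving automorphisms on an amenable finite von Neumann algebra $(M,\tau)$ with separable predual. For $x\in X$, consider the properties
\begin{itemize}
\item[$(\mathrm C_x)$] no amenable $N$ with $M\subseteq N\subseteq M\rtimes\Gamma_x$ is $M$-confined in $M\rtimes\Gamma$;
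\item[$(\mathrm U_x)$] $\{M\}$ is the only URA in $\Sub(M\rtimes\Gamma)$ which meets $\Sub(M\rtimes\Gamma_x)$ and whose members are amenable and contain $M$.
\end{itemize}
Then these conditions are equivalent.
\begin{enumerate}
\item $C(X)\rtimes_r\Gamma$ is simple.
\item $(\mathrm C_x)$ holds for every $x$.
\item $(\mathrm C_x)$ holds for some $x$.
\item $(\mathrm U_x)$ holds for every $x$.
\item $(\mathrm U_x)$ holds for some $x$.
\end{enumerate}
\end{theoremA}

When $M=\C$ and $X$ is a point, $(1)\Leftrightarrow(2)$ is \cite[Theorem 1.2]{AJ}. The proof of the general case in \cite{AFJ} has two substantial inputs, and we remove both.

The first is an extension theorem for central states on operator systems, which rests on Connes' theorem that amenable algebras are hyperfinite. It serves to produce a hypertrace for $N$ concentrated at $x$. We observe that the compression of \emph{any} hypertrace by the Jones projection $e_N$ already has this property.

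The second is the theory of the generalized Furstenberg boundary, the spectrum of the equivariant injective envelope of $C(X)$. From \cite{Kaw,Nag} one needs its contraction property, the freeness of the action on it in the simple case, and Kawabe's criterion for subgroups. We use instead an extension $Z\to X$ obtained by a short extreme-point argument, and show directly that all five conditions hold if $Z$ has a point with trivial stabilizer, and that all five fail otherwise. No earlier simplicity criterion is assumed.

The last theorem produces URAs from states. As in \cite[Section 6]{AFJ}, let $M\subseteq A\subseteq\B(\Hcal)$, where $(M,\tau)$ is finite with separable predual and $A$ is a unital $*$-algebra. Let a unitary representation of $\Gamma$ on $\Hcal$ normalize $M$ and $A$ and preserve $\tau$. Write $K$ for the weak-$*$ compact $\Gamma$-space of states on $\B(\Hcal)$ extending $\tau$, and for $\varphi\in K$ put
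\[
M_\varphi=\{a\in M:\varphi(ay)=\varphi(ya)\text{ for all }y\in A\}.
\]

\begin{theoremA}[{\cite[Theorems 6.7 and 6.14]{AFJ}}]\label{thm:D}
Given a minimal subset $\Zcal\subseteq K$, let $\Cont(\Phi)$ be the set of continuity points of $\Phi:\Zcal\to\Sub(M)$, $\varphi\mapsto M_\varphi$.
\begin{enumerate}
\item If $\varphi_0\in\Cont(\Phi)$, the orbit closure of $M_{\varphi_0}$ is a URA and equals $\overline{\Phi(\Cont(\Phi))}$.
\item If $\overline{\Phi(\Zcal)}$ is compact, $\Cont(\Phi)$ is a dense $G_\delta$ in $\Zcal$.
\item Each compact URA of a trace-preserving action on $M$ equals $\Phi(\Zcal)$ for some choice of a separable $\Hcal$, of representations implementing the action, and of $A$ and $\Zcal$, such that $\Phi$ is continuous.
\end{enumerate}
\end{theoremA}

For Theorems~\ref{thm:B} and~\ref{thm:D} we keep the strategy of \cite{AFJ} and only shorten its execution. Other borrowed ideas are credited where they appear.

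\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical facts we use. Sections~\ref{sec:compact} to~\ref{sec:states} prove Theorems~\ref{thm:A} to~\ref{thm:D}, in order. These four sections are independent, except that Section~\ref{sec:exotic} uses Lemma~\ref{lem:signs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is countable, compact spaces are Hausdorff, and measures on them are Radon. Finite von Neumann algebras have separable predual and a fixed faithful normal tracial state $\tau$.

\subsection{The Effros--Mar\'echal topology}
We view $M$ as a subspace of $\LL^2(M)$. The elements of $\Sub(M)$ are the unital $*$-subalgebras that are $\|\cdot\|_2$-closed in $M$. The orthogonal projection $e_N$ onto $\LL^2(N)$ restricts to the trace-preserving conditional expectation $E_N:M\to N$. The Effros--Mar\'echal topology is that of strong convergence of the projections $e_N$. It is metrizable, and convergence can be tested on any total subset of $\LL^2(M)$. The weak and strong topologies agree on projections, so by polarization the topology is also generated by the functions $N\mapsto\|E_N(a)\|_2$, with $a$ in a countable $\|\cdot\|_2$-dense subset of $M$.

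If $M$ is diffuse, it contains a trace-preserving copy of $\LL^\infty$ of any standard atomless probability space. If $M$ has no non-zero diffuse summand, it is a product of countably many matrix algebras.

\subsection{Hypertraces and crossed products}
The \emph{centralizer} of a state $\varphi$ on $\B(\Hcal)$ is the set of operators $a$ with $\varphi(aT)=\varphi(Ta)$ for all $T$. An algebra $(N,\tau)$ is \emph{amenable} if it has a \emph{hypertrace}, that is, a state on $\B(\LL^2(N))$ which extends $\tau$ and has $N$ in its centralizer. If $M$ and the group $\Lambda$ are amenable, so is $M\rtimes\Lambda$ \cite[Section 6]{Con}.

The canonical unitaries of a crossed product are denoted by $u_g$. The conditional expectation $\E:C(X)\rtimes_r\Gamma\to C(X)$ given by $\E(fu_g)=\delta_{g,e}f$ is faithful and equivariant. An equivariant continuous surjection $Z\to X$ gives inclusions $C(X)\subseteq C(Z)$ and $C(X)\rtimes_r\Gamma\subseteq C(Z)\rtimes_r\Gamma$; see \cite[Section 4.1]{BO}.

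\subsection{Barycenters}
Let $D$ be a compact convex subset of a locally convex space. The barycenter map $\bary:\Prob(D)\to D$ is continuous, and for closed $W\subseteq D$ it maps $\Prob(W)$ onto the closed convex hull of $W$. If this hull is $D$, then $W$ contains every extreme point of $D$ (Milman). If $\bary(\mu)$ is an extreme point of $D$, then $\mu$ is the Dirac mass at that point (Bauer). These facts are in \cite[Section 1]{Phe}.

\section{Compactness and closed subsets of \texorpdfstring{$\Sub(M)$}{Sub(M)}}\label{sec:compact}

The embedding is given by the next lemma. Assigning each point to the first ball of a random radius that contains it is a device of Calinescu, Karloff and Rabani \cite{CKR}, and putting independent random labels on the pieces of a partition is familiar from metric embeddings; compare \cite{Rao}. The idea of recovering a small abelian subalgebra from the expectation of one fixed element is taken from \cite[Lemma 3.3]{AFJ}.

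\begin{lemma}\label{lem:signs}
Let $p\in M$ be a non-zero projection with $pMp$ diffuse, and let $(X,d)$ be a non-empty complete separable metric space with $d\leq\frac12$. There are $v\in M$ and a continuous map $X\to\Sub(M)$ of the form
\[
x\mapsto B_x=\C(1-p)+\C p+\C w_x,
\]
with $w_x$ a self-adjoint unitary of $pMp$ of trace zero, such that
\begin{equation}\label{eq:lower}
\|E_{B_x}(v)-E_{B_y}(v)\|_2^2\geq\tfrac14\,\tau(p)\,d(x,y)\qquad(x,y\in X).
\end{equation}
Moreover, any continuous map from $X$ to a space of subalgebras which satisfies \eqref{eq:lower} is a closed embedding.
\end{lemma}

\begin{proof}
Embed $\LL^\infty\bigl((0,1)\times\{\pm1\}^\N\bigr)$ unitally in $pMp$ so that, with respect to $\tau/\tau(p)$, the coordinates $r,\varepsilon_1,\varepsilon_2,\dots$ are independent and uniformly distributed. Fix a dense sequence $(a_n)_{n\geq1}$ in $X$ and put
\[
n(x,r)=\min\{n:d(x,a_n)<r\},\qquad w_x=\varepsilon_{n(x,r)},\qquad v=\varepsilon_1.
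\]
The function $n(x,\cdot)$ is monotone, hence measurable. Integrating over the signs first gives $\tau(w_x)=0$ and
\begin{equation}\label{eq:dist}
\|w_x-w_y\|_2^2=2\tau(p)\Leb\{r:n(x,r)\neq n(y,r)\}.
\end{equation}
Unless $r$ is one of the countably many numbers $d(x,a_n)$, the function $n(\cdot,r)$ is constant near $x$. So $x\mapsto w_x$ is $\|\cdot\|_2$-continuous, by dominated convergence. Since $w_x$ is orthogonal to $p$ and $1-p$,
\[
E_{B_x}(a)=E_{\C p+\C(1-p)}(a)+\frac{\tau(aw_x)}{\tau(p)}\,w_x\qquad(a\in M),
\]
and therefore $x\mapsto B_x$ is continuous.

This formula gives $E_{B_x}(v)=c_xw_x$, where
\[
c_x=\Leb\{r:n(x,r)=1\}=1-d(x,a_1)\geq\tfrac12.
\]
No ball of radius $r<d(x,y)/2$ contains both $x$ and $y$, so \eqref{eq:dist} is at least $\tau(p)d(x,y)$. Now \eqref{eq:lower} follows from the identity
\[
\|c_xw_x-c_yw_y\|_2^2=\tau(p)(c_x-c_y)^2+c_xc_y\|w_x-w_y\|_2^2.
\]

Finally, a continuous map satisfying \eqref{eq:lower} is injective. If $B_{x_k}\to N$, then $(x_k)$ is Cauchy by \eqref{eq:lower}, and its limit $x$ satisfies $B_x=N$. Thus the map sends closed sets to closed sets.
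\end{proof}

For the other direction of the theorem we only need compactness of the unit ball.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every Polish space has a compatible complete metric bounded by $\frac12$, so Lemma~\ref{lem:signs} gives $(1)\Rightarrow(2)$. Embedding $\R$ gives $(2)\Rightarrow(3)$.

Suppose that (1) fails. Then $M$ is a countable product of matrix algebras, so its closed operator-norm balls are $\|\cdot\|_2$-compact. Let $(N_k)$ be a sequence in $\Sub(M)$. Since $\|E_{N_k}(a)\|\leq\|a\|$, a diagonal argument gives a subsequence along which $e_{N_k}$ converges strongly to an operator $e$ with $e(M)\subseteq M$. As a strong limit of projections, $e$ is a projection. The space $N=e(M)=\{a\in M:e(a)=a\}$ is unital, self-adjoint and $\|\cdot\|_2$-closed in $M$. For $a,b\in N$, the element $E_{N_k}(a)E_{N_k}(b)$ lies in $N_k$, so
\[
\|ab-E_{N_k}(ab)\|_2\leq\|ab-E_{N_k}(a)E_{N_k}(b)\|_2\longrightarrow0,
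\]
and $ab\in N$. Hence $N\in\Sub(M)$, $e=e_N$, and the subsequence converges to $N$. So $\Sub(M)$ is compact.
\end{proof}

\section{Exotic uniformly recurrent subalgebras}\label{sec:exotic}

We make the embedding equivariant by the tensor product construction of \cite[Section 4]{AFJ}. Inequality \eqref{eq:lower} survives this construction, so closedness needs no further argument.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X$ be a minimal Polish space. For each non-empty set in a countable base, countably many of its $\Homeo(X)$-translates cover $X$, by the Lindel\"of property. The homeomorphisms involved generate a countable group acting minimally. Hence $\F_\infty$ acts minimally on $X$.

Apply Lemma~\ref{lem:signs} in the diffuse algebra $\LL(\Lambda)$ with $\tau(p)=\frac12$, and put
\[
N_x=\overline{\bigotimes_{g\in\F_\infty}}B_{g^{-1}x}\subseteq\LL(\Lambda^{(\F_\infty)})\subseteq\LL(\Lambda\wr\F_\infty).
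\]
The projection $e_{N_x}$ vanishes on the orthogonal complement of $\LL(\Lambda^{(\F_\infty)})$, and it sends a finitely supported tensor $\bigotimes_g a_g$ to $\bigotimes_g E_{B_{g^{-1}x}}(a_g)$. So $x\mapsto N_x$ is continuous. Identify $\LL(\Lambda)$ with the tensor factor at the identity. There $E_{N_x}$ agrees with $E_{B_x}$, so $x\mapsto N_x$ satisfies \eqref{eq:lower} and is a closed embedding. An element $h\in\F_\infty$ conjugates $N_x$ to $N_{hx}$, and the abelian group $\Lambda^{(\F_\infty)}$ fixes each $N_x$. The image is thus a URA homeomorphic to $X$.

If $N_x=\LL(H)$ for a subgroup $H$, then $B_x=E_{N_x}(\LL(\Lambda))=\LL(H\cap\Lambda)$. Since $\dim B_x=3$, the group $H\cap\Lambda$ has order $3$, and the trace of each projection in $B_x$ is a multiple of $\frac13$. This contradicts $\tau(p)=\frac12$, so the URA is exotic.
\end{proof}

\section{Simplicity of crossed products and confined subalgebras}\label{sec:simple}

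Fix $\Gamma$, $X$ and $M$ as in Theorem~\ref{thm:C}. We first construct the space that replaces the generalized Furstenberg boundary. The method is Glasner's way of obtaining strong proximality from irreducible affine flows \cite{Gla75,Gla76}. We apply it to the space of means on $\Gamma$, where stabilizers are automatically amenable (compare \cite[Section 2]{BKKO}).

\begin{lemma}\label{lem:extension}
There are a minimal compact $\Gamma$-space $Z$ with amenable point stabilizers and an equivariant continuous surjection $q:Z\to X$ with the following property. If $\nu\in\Prob(Z)$ is carried by one fiber of $q$ and $U\subseteq Z$ is open and non-empty, then $\sup_{s\in\Gamma}\nu(sU)=1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the state space of $\ell^\infty(\Gamma)$, with the left translation action. A subgroup $\Lambda$ fixing a point of $\Omega$ is amenable, because a choice of coset representatives embeds $\ell^\infty(\Lambda)$ unitally and $\Lambda$-equivariantly in $\ell^\infty(\Gamma)$.

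For $W\subseteq X\times\Omega$ write $W_x=\{m:(x,m)\in W\}$. By Zorn's lemma, choose $C\subseteq X\times\Omega$ minimal among the non-empty closed invariant sets all of whose fibers $C_x$ are convex. Fix $z_0=(x_0,m_0)\in C$ with $m_0$ extreme in $C_{x_0}$.

We claim that every non-empty closed invariant set $W\subseteq C$ contains $z_0$. Indeed, the pairs $(x,\mu)\in X\times\Prob(\Omega)$ with $\delta_x\otimes\mu\in\Prob(W)$ form a compact invariant set. Its image under $(x,\mu)\mapsto(x,\bary\mu)$ is a non-empty closed invariant subset of $C$, whose fibers are the closed convex hulls of the sets $W_x$. This image must be $C$, so $m_0\in W_{x_0}$ by Milman's theorem.

By the claim, $Z=\overline{\Gamma z_0}$ is minimal. Its stabilizers are amenable, and the first projection $q:Z\to X$ is onto because $X$ is minimal. Let $\nu=\delta_x\otimes\mu\in\Prob(Z)$. The claim, applied to the orbit closure of $(x,\bary\mu)\in C$, gives a net with $s_i(x,\bary\mu)\to z_0$. Every cluster point of $(s_i\nu)$ has the form $\delta_{x_0}\otimes\mu'$ with $\mu'\in\Prob(C_{x_0})$ and $\bary\mu'=m_0$. Hence $s_i\nu\to\delta_{z_0}$ by Bauer's theorem. Choosing $t\in\Gamma$ with $z_0\in tU$, we get $\nu(s_i^{-1}tU)\to1$.
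\end{proof}

Fix such a space $Z$. Consider a unital covariant representation of $(C(Z),\Gamma)$ on a Hilbert space $\Hcal$, and extend it to bounded Borel functions, so that $u_s1_Uu_s^*=1_{sU}$. Call a state $\varphi$ on $\B(\Hcal)$ \emph{pointed} if it restricts to a point evaluation on $C(X)$. The measure $\nu$ that it induces on $Z$ is then carried by a fiber, and $\varphi(1_U)\geq\nu(U)$ for open $U$, by regularity. Thus a pointed state satisfies
\begin{equation}\label{eq:concentrate}
\sup_{s\in\Gamma}\varphi(1_{sU})=1\qquad\text{for every non-empty open }U\subseteq Z.
\end{equation}

The next lemma is a form of the Cauchy--Schwarz estimate in \cite[Lemma 5.8]{AFJ}; for $a=1$ the idea appears in \cite{Haa,Ken}. We will apply it both to subalgebras and to ideals.

\begin{lemma}\label{lem:decay}
Suppose that some point of $Z$ has trivial stabilizer, and let $\varphi$ be a pointed state. There is a sequence $(s_n)$ in $\Gamma$ such that, for every $g\neq e$,
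\[
\varphi(a\,u_{s_ngs_n^{-1}})\longrightarrow0
\]
uniformly over the contractions $a$ in the centralizer of $\varphi$.
\end{lemma}

\begin{proof}
Let $F\subseteq\Gamma\setminus\{e\}$ be finite and let $\varepsilon>0$. A point with trivial stabilizer has an open neighborhood $U$ with $gU\cap U=\emptyset$ for all $g\in F$. By \eqref{eq:concentrate}, choose $s$ such that $p=1_{sU}$ satisfies $\varphi(1-p)\leq\varepsilon^2$. For $g\in F$ and $u=u_{sgs^{-1}}$ we have $pup=0$, so
\[
\varphi(au)=\varphi\bigl(au(1-p)\bigr)+\varphi(upa)=\varphi\bigl(au(1-p)\bigr)+\varphi\bigl((1-p)upa\bigr).
\]
By the Cauchy--Schwarz inequality, both terms on the right have modulus at most $\varepsilon$. Now let $F$ increase to $\Gamma\setminus\{e\}$ and $\varepsilon$ decrease to $0$.
\end{proof}

We can now prove Theorem~\ref{thm:C}, in the following form.

\begin{theorem}
If some point of $Z$ has trivial stabilizer, then conditions $(1)$--$(5)$ of Theorem~\ref{thm:C} all hold. Otherwise they all fail.
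\end{theorem}

\begin{proof}
A URA is the orbit closure of each of its members, and $M$ is a fixed point of $\Sub(M\rtimes\Gamma)$. So $(\mathrm C_x)$ implies $(\mathrm U_x)$, which gives $(2)\Rightarrow(3)\Rightarrow(5)$ and $(2)\Rightarrow(4)\Rightarrow(5)$. It therefore suffices to prove (1) and (2) in the first case, and to refute (1) and (5) in the second. Write $A=C(X)\rtimes_r\Gamma$ and $P=M\rtimes\Gamma$.

\medskip
\noindent\textbf{Case 1: some point of $Z$ has trivial stabilizer.}

\smallskip
\noindent\emph{Condition $(2)$ holds.}
Let $M\subseteq N\subseteq M\rtimes\Gamma_x$, and let $\psi$ be a hypertrace of $N$. Pick $z\in q^{-1}(x)$. We obtain a covariant representation on $\LL^2(P)=\bigoplus_g u_g\LL^2(M)$ by letting $f\in C(Z)$ act on the $g$-th summand as the scalar $f(gz)$. Define
\[
\varphi(T)=\psi(e_NTe_N)\qquad\bigl(T\in\B(\LL^2(P))\bigr).
\]
Since $e_N$ commutes with $N$, the centralizer of $\varphi$ contains $N$. For $b\in P$ we have $\varphi(b)=\psi(E_N(b))=\tau(b)$. Finally, $\varphi$ is pointed, because $\LL^2(N)$ lies in $\bigoplus_{g\in\Gamma_x}u_g\LL^2(M)$, where each $f\in C(X)$ acts as the scalar $f(x)$.

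Take $(s_n)$ from Lemma~\ref{lem:decay} and put $N_n=u_{s_n}^*Nu_{s_n}$. For $g\neq e$ and $g_n=s_ngs_n^{-1}$,
\[
\|E_{N_n}(u_g)\|_2^2=\|E_N(u_{g_n})\|_2^2=\varphi\bigl(E_N(u_{g_n})^*u_{g_n}\bigr)\longrightarrow0.
\]
Since $M\subseteq N_n$, it follows that $E_{N_n}(u_gb)=E_{N_n}(u_g)b\to E_M(u_gb)$ for all $g\in\Gamma$ and $b\in M$. So $N_n\to M$, and $N$ is not $M$-confined.

\smallskip
\noindent\emph{Condition $(1)$ holds.}
Represent $C(Z)\rtimes_r\Gamma\supseteq A$ faithfully and unitally on $\Hcal$, and let $J$ be a proper closed ideal of $A$. By minimality, $J\cap C(X)=0$. Evaluation at a point $x$ therefore extends from $C(X)$ to a state of $A/J$, and then to a pointed state $\varphi$ on $\B(\Hcal)$ vanishing on $J$. Take $(s_n)$ from Lemma~\ref{lem:decay}. The states $\varphi_n=\varphi(u_{s_n}\cdot u_{s_n}^*)$ vanish on $J$. As $C(X)$ lies in the multiplicative domain of $\varphi$,
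\[
\varphi_n(fu_g)=f(s_n^{-1}x)\,\varphi(u_{s_ngs_n^{-1}})\qquad(f\in C(X),\ g\in\Gamma).
\]
If $y$ is a cluster point of $(s_n^{-1}x)$, then $\delta_y\circ\E$ is a cluster point of $(\varphi_n|_A)$, so it vanishes on $J$. Since $J$ is invariant and $\Gamma y$ is dense, $\E(J)=0$. Faithfulness of $\E$ gives $J=0$.

\medskip
\noindent\textbf{Case 2: no point of $Z$ has trivial stabilizer.}
By Baire's theorem, some $g\neq e$ fixes a non-empty open set $U\subseteq Z$ pointwise.

\smallskip
\noindent\emph{Condition $(1)$ fails.}
We adapt the quasi-regular representation argument of \cite[Section 3]{BKKO}. Fix $z\in Z$, put $x=q(z)$, and consider the covariant representation on $\ell^2(\Gamma z)$ by multiplication operators and permutations. The cyclic vector $\delta_z$ gives the functional
\[
fu_h\mapsto f(x)1_{\Gamma_z}(h)\qquad(f\in C(X),\ h\in\Gamma).
\]
This is a limit of vector states of the regular representation of $A$ on $\ell^2(\Gamma)$ in which $f\delta_h=f(hx)\delta_h$: take the normalized indicator functions of F\o lner sets of the amenable group $\Gamma_z\leq\Gamma_x$. So it extends to a state of $A$, whose GNS representation is the given one on $\ell^2(\Gamma z)$.

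If $A$ were simple, this representation would be faithful, and $\delta_x\circ\E$ would extend to a pointed state $\varphi$ on $\B(\ell^2(\Gamma z))$. By \eqref{eq:concentrate}, some $p=1_{sU}$ has $\varphi(p)>\frac12$. The unitary $u=u_{sgs^{-1}}$ is the identity on the range of $p$, so $\operatorname{Re}u\geq2p-1$ and $\operatorname{Re}\varphi(u)>0$. This contradicts $\E(u)=0$.

\smallskip
\noindent\emph{Condition $(5)$ fails.}
Finitely many translates of $U$ cover $Z$, so a finite set $F$ of conjugates of $g$ meets every $\Gamma_z$. Let $W$ be a minimal subset of the closure of $\{(z,\Gamma_z):z\in Z\}$ in the compact space $Z\times\Sub(\Gamma)$. Every $(z,\Lambda)\in W$ satisfies the closed conditions $\Lambda\leq\Gamma_z$ and $\Lambda\cap F\neq\emptyset$. In particular $\Lambda$ is amenable and non-trivial.

The equivariant map $(z,\Lambda)\mapsto M\rtimes\Lambda$ is continuous, since $E_{M\rtimes\Lambda}(u_hb)=1_\Lambda(h)u_hb$ for $b\in M$. The image of $W$ is therefore a compact URA whose members are amenable and strictly contain $M$. Given $x\in X$, minimality of $X$ provides $(z,\Lambda)\in W$ with $q(z)=x$, and then $M\rtimes\Lambda\subseteq M\rtimes\Gamma_x$. So $(\mathrm U_x)$ fails for every $x$.
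\end{proof}

\section{URAs from state spaces}\label{sec:states}

We use the notation introduced before Theorem~\ref{thm:D}. Parts (1) and (2) follow the semicontinuity scheme of \cite{GW} and \cite[Section 6]{AFJ}. In part (3) the subalgebras are encoded by their Jones projections, as in \cite{AFJ}. Working with continuous fields over the whole URA makes the Stone--\v Cech compactification used there unnecessary.

\begin{lemma}\label{lem:closed}
The map $\varphi\mapsto M_\varphi$ is equivariant and takes values in $\Sub(M)$. The set $R=\{(\varphi,N):N\subseteq M_\varphi\}$ is closed in $K\times\Sub(M)$.
\end{lemma}

\begin{proof}
Since $A$ is an invariant $*$-algebra containing $M$, the map is equivariant and $M_\varphi$ is a unital $*$-algebra. For $y\in A$, $a\in M$ and $\varphi\in K$, the Cauchy--Schwarz inequality gives $|\varphi(ay-ya)|\leq2\|y\|\|a\|_2$. So $D_y(\varphi,a)=\varphi(ay-ya)$ is jointly continuous on $K\times(M,\|\cdot\|_2)$. Hence $M_\varphi$ is $\|\cdot\|_2$-closed in $M$, and $R$ is the common zero set of the continuous functions $(\varphi,N)\mapsto D_y(\varphi,E_N(a))$.
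\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\mathcal C=\overline{\Phi(\Zcal)}$.

(1) Let $V$ be a closed neighborhood of $M_{\varphi_0}$. Then $\Phi^{-1}(V)$ has non-empty interior, so finitely many of its translates cover $\Zcal$. The corresponding translates of $V$ cover $\mathcal C$, and so every orbit in $\mathcal C$ meets $V$. Thus $M_{\varphi_0}$ lies in every orbit closure in $\mathcal C$, and its own orbit closure is the unique minimal subset of $\mathcal C$. This holds for each $\varphi_0$ in the invariant set $\Cont(\Phi)$, so that subset is $\overline{\Phi(\Cont(\Phi))}$.

(2) For $a\in M$ and $c\geq0$, the set $\{\varphi\in\Zcal:\|E_{M_\varphi}(a)\|_2\geq c\}$ is the projection to $\Zcal$ of
\[
\{(\varphi,N)\in R\cap(\Zcal\times\mathcal C):\|E_N(a)\|_2\geq c\},
\]
which is compact by Lemma~\ref{lem:closed}. So $\varphi\mapsto\|E_{M_\varphi}(a)\|_2$ is upper semicontinuous. By Baire's theorem its continuity points form a dense $G_\delta$. The set $\Cont(\Phi)$ is the intersection of these sets as $a$ ranges over a countable dense subset of $M$.

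(3) Let $\Ucal$ be a compact URA. Let $A$ be the $C^*$-algebra of bounded, $*$-strongly continuous maps $T:\Ucal\to\B(\LL^2(M))$ such that $T(N)$ commutes with right multiplication by $N$, for each $N\in\Ucal$. It contains $M$, as constant maps, and the map $e:N\mapsto e_N$. Fix an orbit $I\subseteq\Ucal$. It is countable and dense, so $A$ acts faithfully by diagonal operators on the separable space $\Hcal=\ell^2(I)\otimes\LL^2(M)$. The tensor product of the permutation and Koopman representations normalizes $A$ and implements the action on $M$.

The states $\omega_N(T)=\langle T(N)1,1\rangle$ on $A$ extend $\tau$ and depend continuously and equivariantly on $N\in\Ucal$. If $a\in N$, commutation with right multiplication by $a$ gives
\[
\omega_N(Ta)=\langle T(N)1,a^*\rangle=\omega_N(aT)\qquad(T\in A).
\]
Conversely, if $a\in M$ satisfies $\omega_N(Ta)=\omega_N(aT)$ for $T=a^*e$, then $\|E_N(a)\|_2^2=\|a\|_2^2$, so $a\in N$. Therefore $M_\varphi=N$ for every state $\varphi$ on $\B(\Hcal)$ extending $\omega_N$.

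In particular $N\mapsto\omega_N$ is injective, hence a homeomorphism onto its compact image. The extensions of the states $\omega_N$ to $\B(\Hcal)$ form a non-empty compact invariant subset of $K$; let $\Zcal$ be a minimal subset of it. On $\Zcal$, the map $\Phi$ is restriction to $A$ followed by $\omega_N\mapsto N$, so it is continuous. Its image is a non-empty compact invariant subset of $\Ucal$, and thus equals $\Ucal$.
\end{proof}

\end{document}
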